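\documentclass[12pt]{amsart}
\usepackage{amssymb}
\usepackage{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\eps}{\varepsilon}

\begin{document}
\title[Calder\'on's theorem for quasi-Banach lattices]{Calder\'on's
interpolation theorem for quasi-Banach lattices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that the Calder\'on product of two quasi-Banach function lattices
need not be an interpolation space, even if both are rearrangement invariant
and one is a Banach space. This answers a question of Raynaud and Tradacete.
More precisely, for a Banach function lattice $Y$, the space
$X^{1-\theta}Y^{\theta}$ is an interpolation space for every quasi-Banach
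function lattice $X$ if and only if $Y$ is $q$-concave for some $q<\infty$.
For rearrangement invariant spaces with the Fatou property, Calder\'on's
theorem holds with no convexity assumption whenever the Boyd intervals are
disjoint. For $r$-normed lattices of dimension $n$, the largest interpolation
constant has the order $(\log n)^{1/r-1}$.
\end{abstract}

\maketitle

\section{Introduction}

The lattice form of the Riesz-Thorin theorem goes back to Calder\'on
\cite{Cal}. Given Banach function lattices $X_0,X_1$ and $0<\theta<1$, let
$X_0^{1-\theta}X_1^{\theta}$ consist of all functions $f$ such that
\begin{equation}\label{fact}
|f|\le f_0^{1-\theta}f_1^{\theta}\quad\text{for some}\quad
0\le f_0\in X_0,\ \ 0\le f_1\in X_1 .
\end{equation}
If $X_0$ and $X_1$ have the Fatou property, then a linear operator bounded on
both of them is bounded on this product (the terminology is explained in
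Section~\ref{Prel}). Some hypothesis of this kind is needed \cite{Loz}, but it
concerns only a passage to the limit. Indeed, by Ovchinnikov's theorem
\cite{Ov76}, the closure of $X_0\cap X_1$ in the product and the Gagliardo
completion of the product are interpolation spaces for all Banach function
lattices.

The definition \eqref{fact} makes equally good sense for quasi-Banach
lattices, and the theorem has been carried over to them under various
convexity assumptions. Early results are due to Gustavsson and Peetre
\cite{GP} and Ovchinnikov \cite{Ov82}. Nilsson \cite{Nil} treated lattices
that are $p$-convex for some $p>0$, that is, $L$-convex in the sense of Kalton
\cite{Kal}. The same class appears in the identification of the product with a
complex interpolation space by Kalton and Mitrea \cite{KM}, Yuan \cite{Yuan},
and Egert and Kosmala \cite{EK}.

The most general result known to us is due to Raynaud and Tradacete \cite{RT}.
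They extended Ovchinnikov's theorem to couples in which both lattices have the
\emph{$K_{\infty,1}$ property}
\begin{equation}\label{Kprop}
\Big\|\max_{i\le n}|x_i|\Big\|\le C\max_{|a_i|\le1}
\Big\|\sum_{i=1}^na_ix_i\Big\| .
\end{equation}
Every $L$-convex lattice satisfies \eqref{Kprop}, but not every quasi-Banach
lattice does. Raynaud and Tradacete asked whether this assumption is actually
needed \cite[Section~5]{RT}. In other words, it remained open whether
Calder\'on's theorem is true for all quasi-Banach lattices.

We prove that it is not, and we find exactly which Banach lattices can occur
in a counterexample. For a Banach function lattice $Y$,
\[
X^{1-\theta}Y^{\theta}\in Int(X,Y)\ \text{ for all }X
\quad\Longleftrightarrow\quad
Y\text{ is $q$-concave for some }q<\infty ,
\]
where $X$ runs over all quasi-Banach function lattices on the same measure
space. In the counterexamples $X$ is $r$-normable for every $r<1$, and neither
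closure nor completion of the product restores the interpolation property. The
positive half holds for quasi-Banach $Y$ as well. It shows that concavity of
one endpoint can replace all convexity assumptions on the other.

For rearrangement invariant spaces there is a second positive result. If the
spaces have the Fatou property and disjoint Boyd intervals, then the theorem
holds, again with no convexity assumption. On the other hand, it fails for a
couple $(X,L^{q,\infty})$ in which all four Boyd indices equal $1/q$. Finally,
we determine the exact order of growth of the interpolation constant in finite
dimensions.

The paper is organized as follows. Section~\ref{Prel} fixes the notation. In
Section~\ref{Aux} we prove two lemmas on sums with signs and study the
finite-dimensional lattices behind all our examples. The main results
(Theorems~\ref{concave}, \ref{criterion}, \ref{ri} and \ref{finite}) are stated
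and proved in Section~\ref{Main}. Section~\ref{App} specializes them to some
familiar couples.

\section{Preliminaries}\label{Prel}

\subsection{Quasi-Banach function lattices.}

Scalars are real and measures are $\sigma$-finite. A \emph{quasi-Banach
function lattice} is an order ideal $X$ in the space of measurable functions,
equipped with a complete quasi-norm such that $|f|\le|g|$ implies
$\|f\|\le\|g\|$. Every sequence converging in $X$ has a subsequence converging
a.e.\ to the same limit. A quasi-norm is an \emph{$r$-norm}, $0<r\le1$, if
$\|f+g\|^r\le\|f\|^r+\|g\|^r$. By the Aoki-Rolewicz theorem
\cite[Lemma~3.10.1]{BL} and completeness, there are $\rho\in(0,1]$ and $C$ such
that
\begin{equation}\label{AR}
\Big\|\sum_k|f_k|\Big\|\le C\Big(\sum_k\|f_k\|^{\rho}\Big)^{1/\rho}
\end{equation}
for finite and infinite sums. When several lattices are involved, we use one
$\rho$ for all of them. We say that $X$ has the \emph{Fatou property} if
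$0\le f_k\uparrow f$ and $\sup\|f_k\|<\infty$ imply $f\in X$ and
$\|f\|=\sup\|f_k\|$.

The lattice $X$ is \emph{$q$-concave}, $0<q<\infty$, with constant $M$ if
\[
\Big(\sum_k\|f_k\|^q\Big)^{1/q}\le M\Big\|\Big(\sum_k|f_k|^q\Big)^{1/q}\Big\|
\]
for all finite families. We use the following classical fact
\cite[Theorems~1.f.7 and 1.f.12]{LT}: a Banach lattice is $q$-concave for no
$q<\infty$ if and only if, for every $m$, it contains disjoint positive vectors
$y_1,\dots,y_m$ of norm one with $\|y_1+\dots+y_m\|\le2$.

\subsection{Calder\'on products.}

Let $\overline X=(X_0,X_1)$ be a couple of quasi-Banach function lattices on
one measure space. We write $\mathfrak L(\overline X)$ for the space of linear
operators on $X_0+X_1$ that are bounded on $X_0$ and on $X_1$, with the maximum
of the two operator quasi-norms. An intermediate quasi-Banach space $Z$ belongs
to $Int(\overline X)$ if every $T\in\mathfrak L(\overline X)$ maps $Z$ into
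itself. Then $T$ is bounded on $Z$, by the closed graph theorem. The supremum
of $\|T\|_{Z\to Z}$ over the unit ball of $\mathfrak L(\overline X)$ is the
\emph{interpolation constant} of $Z$.

The product $X_\theta=X_0^{1-\theta}X_1^{\theta}$ is an intermediate
quasi-Banach function lattice under
\[
\|f\|_\theta=\inf\|f_0\|_{X_0}^{1-\theta}\|f_1\|_{X_1}^{\theta},
\]
where the infimum is over all factorizations \eqref{fact}. Let $X_\theta^0$ be
the closure of $X_0\cap X_1$ in $X_\theta$. Let $X_\theta^c$ be the Gagliardo
completion, whose unit ball is the closure in $X_0+X_1$ of the unit ball of
$X_\theta$. Thus $X_\theta^0\subset X_\theta\subset X_\theta^c$. We say that
$\overline X$ \emph{fails Calder\'on's theorem} if, for every $0<\theta<1$, no
quasi-Banach space $Z$ with continuous embeddings
$X_\theta^0\subset Z\subset X_\theta^c$ belongs to $Int(\overline X)$.

If $\tau$ is a lattice seminorm, the weighted arithmetic-geometric mean
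inequality gives
\begin{equation}\label{Holder}
\tau(g_0^{1-\theta}g_1^\theta)\le\tau(g_0)^{1-\theta}\tau(g_1)^\theta,
\qquad g_0,g_1\ge0 .
\end{equation}

\subsection{Rearrangement invariant spaces.}

For a function $f$ on $(0,\infty)$, let $f^*$ be the nonincreasing
right-continuous rearrangement of $|f|$, and let
$f^{**}(t)=t^{-1}\int_0^tf^*$. The Lebesgue measure of $A$ is denoted by $|A|$.
A quasi-Banach function lattice $X\ne\{0\}$ on $(0,\infty)$ is
\emph{rearrangement invariant} (r.i.) if $g\in X$ and $f^*=g^*$ imply $f\in X$
and $\|f\|=\|g\|$. The dilations $\sigma_\lambda f(t)=f(t/\lambda)$ are bounded
on $X$. The \emph{Boyd indices} are
\[
\alpha(X)=\lim_{\lambda\to0}\frac{\log\|\sigma_\lambda\|}{\log\lambda},\qquad
\beta(X)=\lim_{\lambda\to\infty}\frac{\log\|\sigma_\lambda\|}{\log\lambda},
\]
and $0\le\alpha(X)\le\beta(X)<\infty$. For $1<q<\infty$ we give $L^{q,\infty}$
the norm $\sup_{t>0}t^{1/q}f^{**}(t)$. Both its indices equal $1/q$.

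We write $A\preceq B$ if $A\le CB$, where $C$ depends only on the spaces and
exponents under discussion, and $A\cong B$ if also $B\preceq A$.

\section{Auxiliary results}\label{Aux}

For a finite family of functions $u=(u_n)_{n\in I}$ and
$\eps\in\{\pm1\}^I$, put $u(\eps)=\sum_n\eps_nu_n$. We start with the usual
splitting along the level sets of $f_1/f_0$ (cf.\ \cite{GP,Ov76}). Given
\eqref{fact}, let
\[
D_n=\{f\ne0,\ 2^nf_0\le f_1<2^{n+1}f_0\},\qquad D_I=\bigcup_{n\in I}D_n .
\]

\begin{lemma}\label{split}
Let $\|T\|_{\mathfrak L(\overline X)}\le1$ and let $I\subset\mathbb Z$ be
finite. Put $u_n=2^{-n\theta}T(f\chi_{D_n})$, $v_n=2^nu_n$,
$U=\max_{n\in I}|u_n|$ and $V=\max_{n\in I}|v_n|$. Then, for all $\eps$,
\[
\|u(\eps)\|_{X_0}\le2\|f_0\|_{X_0},\qquad
\|v(\eps)\|_{X_1}\le\|f_1\chi_{D_I}\|_{X_1},
\]
and $|T(f\chi_{D_I})|\le c_\theta U^{1-\theta}V^\theta$, where $c_\theta$
depends only on $\theta$.
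\end{lemma}

\begin{proof}
On $D_n$ we have $2^{-n\theta}|f|\le2f_0$ and $2^{n(1-\theta)}|f|\le f_1$. As
the sets $D_n$ are disjoint, the two norm estimates follow. Moreover,
\[
|T(f\chi_{D_I})|\le\sum_{n\in\mathbb Z}2^{n\theta}\min(U,2^{-n}V)
\le c_\theta U^{1-\theta}V^\theta .\qedhere
\]
\end{proof}

\begin{lemma}\label{signs}
Let $u=(u_n)_{n\in I}$ be a finite family of functions and $U=\max_n|u_n|$.

(a) Let $Y$ be $q$-concave with constant $M$, $0\le V\in Y$ and $k\ge1$. There
are sign vectors $\eps^1,\dots,\eps^k$ such that the set
$A=\{\max_{l\le k}|u(\eps^l)|<U\}$ satisfies
$\|V\chi_A\|_Y\le M2^{-k/q}\|V\|_Y$.

(b) If the $u_n$ belong to an $r$-normed lattice on $m\ge2$ points, then
$\|U\|\le C_r(\log m)^{1/r-1}\max_\eps\|u(\eps)\|$.
\end{lemma}

\begin{proof}
Fix a point and an index $n$ with $|u_n|=U$ at this point. If $\eps'$ differs
from $\eps$ only in the $n$-th place, then $|u(\eps)|+|u(\eps')|\ge2U$ there.
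Hence, for a uniformly distributed $\eps$,
\begin{equation}\label{half}
\mathbb P\{|u(\eps)|\ge U\}\ge1/2\quad\text{at every point.}
\end{equation}

(a) Choose $\eps^1,\dots,\eps^k$ independently. By \eqref{half},
$\mathbb E\chi_A\le2^{-k}$. The expectation is a finite average, so
\[
\mathbb E\|V\chi_A\|_Y^q\le M^q\big\|V(\mathbb E\chi_A)^{1/q}\big\|_Y^q
\le M^q2^{-k}\|V\|_Y^q .
\]

(b) Take $k=\lceil8\log(2m)\rceil$ independent sign vectors. At a given point,
by \eqref{half} and Hoeffding's inequality, fewer than $k/4$ of them satisfy
$|u(\eps^l)|\ge U$ with probability at most $e^{-k/8}\le1/(2m)$. So for some
choice $U\le(4/k)\sum_{l}|u(\eps^l)|$ everywhere. It remains to apply the
$r$-triangle inequality.
\end{proof}

We now introduce the finite-dimensional lattices. They are built by covering a
set with supports of linear forms, as in the examples of Kalton
\cite[Example~3.5]{Kal} and of Raynaud and Tradacete \cite[Section~4]{RT}. The
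new point is that the forms involve ordered triples of coordinates. This allows
one operator to have cancellation with respect to two different weights.

Fix an integer $K\ge1$ and put $N=2\cdot4^K+1$. Let $\Gamma$ be the set of
triples $s=(i,l,j)$ with $1\le i<l<j\le N$. For $\eps\in\{\pm1\}^N$, let
$B_\eps$ consist of the triples on which $\eps$ is not constant. For
$0<r\le1$, let $E_r$ be $\mathbb R^\Gamma$ with the lattice $r$-norm
\[
\|g\|_{E_r}=\min\Big\{\Big(\sum_\eps\lambda_\eps^r\Big)^{1/r}:\
\lambda_\eps\ge0,\ |g|\le\sum_\eps\lambda_\eps\chi_{B_\eps}\Big\}.
\]
Clearly,
\begin{equation}\label{crude}
\|g\|_\infty\le\|g\|_{E_r}\le2^{N/r}\|g\|_\infty .
\end{equation}

\begin{lemma}\label{triple}
For any $g_0\in E_{r_0}$ and $g_1\in E_{r_1}$ there is $s\in\Gamma$ such that
\[
|g_0(s)|\le K^{1-1/r_0}\|g_0\|_{E_{r_0}}\quad\text{and}\quad
|g_1(s)|\le K^{1-1/r_1}\|g_1\|_{E_{r_1}} .
\]
\end{lemma}

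\begin{proof}
Let $g\in E_r$, and arrange the coefficients of an optimal majorant as
$\lambda_1\ge\lambda_2\ge\cdots$. Then $\lambda_K\le K^{-1/r}\|g\|_{E_r}$, so
\[
\sum_{m>K}\lambda_m\le\lambda_K^{1-r}\|g\|_{E_r}^r\le K^{1-1/r}\|g\|_{E_r}.
\]
Therefore $|g(s)|\le K^{1-1/r}\|g\|_{E_r}$ whenever the $K$ sign vectors with
the largest coefficients are constant on $s$. Applied to $g_0$ and $g_1$, this
produces $2K$ sign vectors. They divide $\{1,\dots,N\}$ into at most $4^K$
classes on which all of them are constant. One class has at least three
elements.
\end{proof}

Given $\Lambda\ge2$, put $w_i=\Lambda^{N-i}$ for $i\le N$ and $w_s=w_l$ for
$s=(i,l,j)\in\Gamma$. All these weights are at least $1$. Define
$H:\mathbb R^N\to\mathbb R^\Gamma$ by
\[
(Hx)(i,l,j)=x_l-x_i-\frac{w_j}{w_l}\,x_j .
\]

\begin{lemma}\label{H}
(a) If $\Lambda\ge2^{N/r}$, then
\[
\|Hx\|_{E_r}\le C_r\|x\|_\infty\quad\text{and}\quad
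\|w\,Hx\|_{E_r}\le C_r\|wx\|_\infty ,
\]
where $C_r$ depends only on $r$ and is bounded for $1/2\le r\le1$.

(b) If $\Lambda^{\min(\theta,1-\theta)}\ge4$ and $z_i=w_i^{\theta-1}$, then
$(Hz)(s)\ge\frac12w_s^{\theta-1}$ for all $s\in\Gamma$.
\end{lemma}

\begin{proof}
(a) If $\|x\|_\infty\le1$, write $x=\sum_{m\ge1}2^{-m}\eps^m$ with
$\eps^m\in\{\pm1\}^N$. As functions of $(i,l,j)$, both $|x_l-x_i|$ and
$|x_l-x_j|$ are majorized by $\sum_m2^{1-m}\chi_{B_{\eps^m}}$. So their norms
in $E_r$ are at most $2(2^r-1)^{-1/r}$. Now put $x'=wx$ and note that
\[
Hx=(x_l-x_i)-\frac{w_j}{w_l}x_j,\qquad
w\,Hx=(x'_l-x'_j)-\frac{w_l}{w_i}x'_i .
\]
Both ratios of weights are at most $1/\Lambda$, so the last terms are
controlled by \eqref{crude}.

(b) We have
\[
(Hz)(s)=w_l^{\theta-1}\big(1-(w_l/w_i)^{1-\theta}-(w_j/w_l)^{\theta}\big).
\qedhere
\]
\end{proof}

\section{Main results}\label{Main}

Our first theorem needs neither convexity nor the Fatou property.

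\begin{theorem}\label{concave}
Let $X_0$ and $X_1$ be quasi-Banach function lattices, and suppose that $X_1$
is $q$-concave for some $q<\infty$. Then
$X_0^{1-\theta}X_1^\theta\in Int(X_0,X_1)$ for all $0<\theta<1$.
\end{theorem}

For a Banach endpoint the concavity condition is also necessary.

\begin{theorem}\label{criterion}
Let $Y$ be a Banach function lattice that is $q$-concave for no $q<\infty$.
Then there is a quasi-Banach function lattice $X\subset Y$, which is
$r$-normable for every $r<1$, such that $(X,Y)$ fails Calder\'on's theorem. If
$Y$ has the Fatou property, then so does $X$.
\end{theorem}

\begin{corollary}\label{equiv}
Let $Y$ be a Banach function lattice and $0<\theta<1$. Then
$X^{1-\theta}Y^\theta\in Int(X,Y)$ for every quasi-Banach function lattice $X$
on the same measure space if and only if $Y$ is $q$-concave for some
$q<\infty$.
\end{corollary}

\begin{remark}
Banach lattices have the $K_{\infty,1}$ property. Thus this hypothesis of
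\cite[Corollaries~5.1 and 5.6]{RT} cannot be omitted even for one of the two
lattices. Nor can $r$-normability for all $r<1$ be improved to normability in
Theorem~\ref{criterion}, in view of Ovchinnikov's theorem.
\end{remark}

\begin{theorem}\label{ri}
(a) Let $X_0$ and $X_1$ be r.i.\ quasi-Banach spaces on $(0,\infty)$ with the
Fatou property. If $\beta(X_1)<\alpha(X_0)$, then
$X_0^{1-\theta}X_1^\theta\in Int(X_0,X_1)$ for all $0<\theta<1$.

(b) For each $1<q<\infty$ there is an r.i.\ quasi-Banach space $X$ with the
Fatou property such that $(X,L^{q,\infty})$ fails Calder\'on's theorem. The
space $X$ is $r$-normable for every $r<1$, and $\alpha(X)=\beta(X)=1/q$.
\end{theorem}

\begin{theorem}\label{finite}
Let $0<r_0,r_1\le1$, $0<\theta<1$ and $1/r=(1-\theta)/r_0+\theta/r_1$. Let
$c_n$ be the supremum of the interpolation constants of
$X_0^{1-\theta}X_1^\theta$, where $X_0$ and $X_1$ are $\mathbb R^n$ with a
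lattice $r_0$-norm and a lattice $r_1$-norm, respectively. Then
\[
c_n\cong(\log n)^{1/r-1},\qquad n\ge2,
\]
with constants depending only on $r_0,r_1,\theta$.
\end{theorem}

The two negative results come from one construction. For $k\ge1$, take a
separate copy of the objects of Section~\ref{Aux} with the parameters
\[
K_k=2^{k^3},\qquad N_k=2\cdot4^{K_k}+1,\qquad \Lambda_k=4^{N_k},\qquad
r_k=\frac{k}{k+1}.
\]
Then $r_k\ge1/2$, $\Lambda_k\ge2^{N_k/r_k}$ and $K_k^{1-1/r_k}=2^{-k^2}$. Let
$I_k$ be the disjoint union of $I_k'=\{1,\dots,N_k\}$ and $\Gamma_k$, and let
$I$ be the disjoint union of all the $I_k$. For $x\in\mathbb R^{I_k}$ put
\[
\|x\|_{Z_k}=\max\big(\|(wx)|_{I_k'}\|_\infty,\
\|(wx)|_{\Gamma_k}\|_{E_{r_k}}\big),\qquad M_k=\|\mathbf 1\|_{Z_k}.
\]
This is an $r_k$-norm, and $\|x\|_\infty\le\|x\|_{Z_k}\le M_k\|x\|_\infty$.

\begin{proposition}\label{transfer}
Let $Y$ be a Banach function lattice. Suppose that we are given disjoint
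functions $0\le y_s\in Y$, linear functionals $y_s^*$ and lattice seminorms
$\tau_s$ on $Y$, $s\in I$, such that

(i) $|y_s^*(f)|\le\tau_s(f)\le\|f\|_Y$ and $y_s^*(y_{s'})=\delta_{ss'}$;

(ii) $\|\sum_{s\in I_k}y_s\|_Y\le2$ for every $k$;

(iii) $\sum_{s'\in I\setminus\{s\}}\tau_s(y_{s'})\le1/M_k$ for all $s\in I_k$.

\noindent Let $X$ consist of all $f\in Y$ for which
\begin{equation}\label{defX}
\|f\|_X=\max\Big(\|f\|_Y,\ \sup_k\big\|(\tau_s(f))_{s\in I_k}\big\|_{Z_k}\Big)
\end{equation}
is finite. Then $X$ is a quasi-Banach function lattice, it is $r$-normable for
every $r<1$, and $(X,Y)$ fails Calder\'on's theorem. If $Y$ and all the
$\tau_s$ have the Fatou property, then so does $X$.
\end{proposition}

\begin{proof}
Formula \eqref{defX} defines a lattice $1/2$-norm. Its $k$-th term is
continuous on $Y$ and does not exceed $M_k\|f\|_Y$. Hence $\|\cdot\|_X$ is
lower semicontinuous on $Y$, and so $X$ is complete. Omitting the finitely many
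terms with $r_k<r$ gives an equivalent $r$-norm. The assertion on the Fatou
property is immediate.

Define $J_kx=\sum_{s\in I_k}x_sy_s$ for $x\in\mathbb R^{I_k}$. Vectors defined
on $I_k'$ or on $\Gamma_k$ are extended by zero. By (ii),
$\|J_kx\|_Y\le2\|x\|_\infty$. By (i)--(iii), for $s\in I_m$ we have
\[
\tau_s(J_kx)\le2|x_s|+\|x\|_\infty/M_m ,
\]
where $x_s=0$ if $m\ne k$. Consequently,
\begin{equation}\label{J}
\|J_kx\|_X\le(\sqrt2+1)^2\|x\|_{Z_k}\le6\|x\|_{Z_k}.
\end{equation}
Next, let $R_kf=(y_i^*(f))_{i\in I_k'}$. By (i),
$\|R_kf\|_\infty\le\|f\|_Y$ and $\|wR_kf\|_\infty\le\|f\|_X$. Together with
\eqref{J}, \eqref{crude} and Lemma~\ref{H}(a), this shows that the operators
$J_kH_kR_k$ are uniformly bounded on $X$ and on $Y$. So
\[
T=\sum_{k\ge1}2^{-k}J_kH_kR_k\in\mathfrak L(X,Y).
\]

Fix $\theta$ and write $X_\theta=X^{1-\theta}Y^\theta$. Let
$z=(w_i^{\theta-1})_{i\in I_k'}$ and $h_k=J_kz\in X\cap Y$. Since the $y_s$ are
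disjoint,
\[
h_k=\big(J_k(w^{-1}\chi_{I_k'})\big)^{1-\theta}\big(J_k\chi_{I_k'}\big)^\theta,
\]
and so $\|h_k\|_\theta\le6$. By biorthogonality, $Th_k=2^{-k}J_kH_kz$.

To estimate $Th_k$ from below, consider
\[
\nu_k(h)=\min_{s\in\Gamma_k}w_s^{1-\theta}\tau_s(h),\qquad h\in Y.
\]
If $|h|\le g_0^{1-\theta}g_1^\theta$, then \eqref{Holder} gives
$w_s^{1-\theta}\tau_s(h)\le(w_s\tau_s(g_0))^{1-\theta}\|g_1\|_Y^\theta$. By
Lemma~\ref{triple}, there is $s\in\Gamma_k$ with
$w_s\tau_s(g_0)\le2^{-k^2}\|g_0\|_X$. Thus
$\nu_k(h)\le2^{-(1-\theta)k^2}\|h\|_\theta$. The functional $\nu_k$ is
homogeneous and continuous on $X+Y=Y$, so also
\[
\nu_k(h)\le2^{-(1-\theta)k^2}\|h\|_{X_\theta^c}.
\]
On the other hand, for large $k$, Lemma~\ref{H}(b) and (i) give
$\nu_k(Th_k)\ge2^{-k-1}$. Hence
\[
\|Th_k\|_{X_\theta^c}\ge2^{(1-\theta)k^2-k-1}\to\infty ,
\]
while $(h_k)$ is bounded in $X_\theta^0$. So $T$ is bounded on no space lying
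between $X_\theta^0$ and $X_\theta^c$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{concave}]
Let $\|T\|_{\mathfrak L(\overline X)}\le1$, let $f$ satisfy \eqref{fact}, and
let $I\subset\mathbb Z$ be finite. We use the notation of Lemma~\ref{split} and
put $a_0=\|f_0\|_{X_0}$, $a_1=\|f_1\chi_{D_I}\|_{X_1}$.

First we estimate $V$, which belongs to $X_1$ because $I$ is finite. Apply
Lemma~\ref{signs}(a) to the family $v$ and the function $V$. Since
$V\le\sum_{l\le k}|v(\eps^l)|+V\chi_A$, we obtain
\[
\|V\|_{X_1}\le C\big(k^{1/\rho}a_1+M2^{-k/q}\|V\|_{X_1}\big),
\]
with $C$ independent of $k$. Taking $k$ with $CM2^{-k/q}\le1/2$ gives
$\|V\|_{X_1}\preceq a_1$.

The function $U$ need not satisfy the corresponding estimate in $X_0$. Instead,
for each $k\ge1$ we apply Lemma~\ref{signs}(a) to the family $u$, still with
$V\in X_1$. We get a function $\Phi_k=\max_{l\le k}|u(\eps^l)|$ and a set
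$A_k=\{\Phi_k<U\}$ such that
\[
\|\Phi_k\|_{X_0}\preceq k^{1/\rho}a_0,\qquad
\|V\chi_{A_k}\|_{X_1}\preceq2^{-k/q}a_1 .
\]
Let $A_0$ be the whole measure space. We have $V=0$ a.e.\ on $\bigcap_kA_k$. At
any other point, take the least $k$ for which the point is not in $A_k$. There
$U\le\Phi_k$, and the point lies in $A_{k-1}$. Hence
\[
U^{1-\theta}V^\theta\le\sum_{k\ge1}\Phi_k^{1-\theta}(V\chi_{A_{k-1}})^\theta
\quad\text{a.e.}
\]
The quasi-norm of the $k$-th term in $X_\theta$ is
$\preceq k^{(1-\theta)/\rho}2^{-k\theta/q}a_0^{1-\theta}a_1^\theta$. By
\eqref{AR} and Lemma~\ref{split},
\begin{equation}\label{finiteI}
\|T(f\chi_{D_I})\|_\theta\preceq
\|f_0\|_{X_0}^{1-\theta}\|f_1\chi_{D_I}\|_{X_1}^\theta .
\end{equation}

Let $f^{(m)}$ be the restriction of $f$ to $\bigcup_{|n|\le m}D_n$. Then
$|f-f^{(m)}|\le2^{-m\theta}f_0+2^{-m(1-\theta)}f_1$, so $Tf^{(m)}\to Tf$ in
$X_0+X_1$. Moreover, $\|f_1\chi_{D_I}\|_{X_1}\to0$ as
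$\min_{n\in I}|n|\to\infty$. Indeed, otherwise $f_1$ would majorize infinitely
many disjoint functions with quasi-norms bounded below, contrary to
$q$-concavity. By \eqref{finiteI}, $(Tf^{(m)})$ is a Cauchy sequence in
$X_\theta$. Therefore $Tf\in X_\theta$ and
$\|Tf\|_\theta\preceq\|f_0\|_{X_0}^{1-\theta}\|f_1\|_{X_1}^\theta$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{criterion}]
Call a measurable set $\Omega$ \emph{large} if the restriction of $Y$ to
$\Omega$ is $q$-concave for no $q<\infty$. If a large set is split into two
parts, then one of them is large. A large set $\Omega$ supports, for any $m$,
a family of $2m$ disjoint positive unit vectors whose sum has norm at most $2$.
Split $\Omega$ into two parts, each supporting $m$ of these vectors. Keep a
large part for the next step, and take the $m$ vectors from the other part.

Repeating this with $m$ equal to the cardinality of $I_k$, $k=1,2,\dots$, we
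get disjoint positive unit vectors $y_s$, $s\in I$, satisfying condition (ii)
of Proposition~\ref{transfer}. Let $Q_s$ be the support of $y_s$ and
$\tau_s(f)=\|f\chi_{Q_s}\|_Y$. The Hahn-Banach theorem gives $y_s^*$ with
$|y_s^*|\le\tau_s$ and $y_s^*(y_s)=1$. Since $\tau_s(y_{s'})=0$ for $s'\ne s$,
conditions (i) and (iii) hold. Now apply the proposition.
\end{proof}

\begin{proof}[Proof of Theorem \ref{ri}(b)]
Let $Y=L^{q,\infty}$, $\kappa=\min(1/q,1-1/q)$ and $\psi(t)=\min(t,1/t)$. Take
disjoint intervals $Q_s$ of lengths $\mu_s$, $s\in I$, to be specified below.
For $s\in I_k$ put
\[
y_s=\mu_s^{-1/q}\chi_{Q_s},\qquad
y_s^*(f)=\mu_s^{1/q-1}\int_{Q_s}f,
\]
\[
\tau_s(f)=\sup_{t>0}\psi(t/\mu_s)^{\kappa/k}\,t^{1/q}f^{**}(t).
\]
Condition (i) holds because $|y_s^*(f)|\le\mu_s^{1/q}f^{**}(\mu_s)$. Further,
$t^{1/q}y_s^{**}(t)\le\psi(t/\mu_s)^\kappa$ and $\psi(t)\psi(t')\le\psi(t/t')$.
Hence
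\[
\tau_s(y_{s'})\le\psi(\mu_s/\mu_{s'})^{\kappa/k},\qquad
\Big\|\sum_{s\in I_k}y_s\Big\|_Y\le\sup_{t>0}\sum_{s\in I_k}\psi(t/\mu_s)^\kappa .
\]
Enumerate $I$ and choose the numbers $\mu_s$ one after another. If they
decrease rapidly enough, then (ii) and (iii) hold.

The $\tau_s$ are r.i.\ norms with the Fatou property. So the space $X$ of
Proposition~\ref{transfer} is r.i.\ and has the Fatou property. For $s\in I_k$
we have
$\tau_s(\sigma_\lambda f)\le\lambda^{1/q}\psi(\lambda)^{-\kappa/k}\tau_s(f)$.
For any $m$, the terms of \eqref{defX} with $k<m$ are dominated by a multiple
of the norm of $Y$. Therefore
\[
\|\sigma_\lambda\|_{X\to X}\le C_m\lambda^{1/q}\psi(\lambda)^{-\kappa/m},
\qquad\lambda>0 .
\]
Letting $m\to\infty$, we find that $\alpha(X)=\beta(X)=1/q$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{ri}(a)]
Fix $a,b$ with $\beta(X_1)<a<b<\alpha(X_0)$. For a sequence
$\zeta=(\zeta_n)_{n\in\mathbb Z}$ and $i=0,1$ put
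\[
\|\zeta\|_{(i)}=\Big\|\sum_n\zeta_n\chi_{[2^n,2^{n+1})}\Big\|_{X_i},\qquad
(S^d\zeta)_n=\zeta_{n-d}.
\]
If sets $\Delta_n$ are disjoint and $|\Delta_n|\le2^{n+d}$, then
$\|\sum\zeta_n\chi_{\Delta_n}\|_{X_i}\le\|S^d\zeta\|_{(i)}$. The opposite
inequality holds if $|\Delta_n|\ge2^{n+d}$. The shift $S^d$ corresponds to the
dilation $\sigma_{2^d}$. So there are $\delta,\lambda>0$ such that
\begin{equation}\label{shift}
\|S^{-d}\|_{(0)}\preceq2^{-(b+\delta)d},\qquad
\|S^{d}\|_{(1)}\preceq2^{(a-\delta)d}\qquad(d\ge0),
\end{equation}
and $\|S^d\|_{(i)}\preceq2^{\lambda|d|}$ for all $d\in\mathbb Z$.

\smallskip
\emph{Step 1: splitting.} Let $\|T\|_{\mathfrak L(\overline X)}\le1$, and let
$f\ne0$ satisfy \eqref{fact} with $\|f_i\|_{X_i}\le1$. Define
\[
\xi_n=\sup_{d\ge0}2^{bd}f_0^*(2^{n+d-1}),\qquad
\eta_n=\sup_{d\ge0}2^{-ad}f_1^*(2^{n-d-1}),\qquad
c_n=\xi_n^{1-\theta}\eta_n^\theta .
\]
By \eqref{shift} and \eqref{AR}, $\|\xi\|_{(0)}\preceq1$ and
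$\|\eta\|_{(1)}\preceq1$. Also $f^*(2^n)\le c_n$, and
\begin{equation}\label{mono}
2^{bn}\xi_n\text{ is nonincreasing},\qquad
2^{an}\eta_n\text{ is nondecreasing}.
\end{equation}
In particular $f^*(t)\to0$ as $t\to\infty$. So the sets
$\Delta_n=\{f^*(2^{n+1})<|f|\le f^*(2^n)\}$ form a partition of the support of
$f$, and $|\Delta_n|\le2^{n+1}$. Write $f\chi_{\Delta_n}=c_nh_n$ with
$|h_n|\le\chi_{\Delta_n}$, and put $g_n=Th_n$.

By \eqref{mono}, $c_n/\eta_n\to0$ as $n\to+\infty$ and $c_n/\xi_n\to0$ as
$n\to-\infty$. Hence $\sum c_nh_n$ converges to $f$ in $X_0+X_1$, and
\begin{equation}\label{sumg}
|Tf|\le\sum_nc_n|g_n|\quad\text{a.e.}
\end{equation}
For all finite sums and all signs,
\begin{equation}\label{unc}
\Big\|\sum\eps_n\xi_ng_n\Big\|_{X_0}\preceq1,\qquad
\Big\|\sum\eps_n\eta_ng_n\Big\|_{X_1}\preceq1 .
\end{equation}
Finally, $g_n^*(t)\|\chi_{(0,t)}\|_{X_i}\le\|g_n\|_{X_i}\le
\|\chi_{(0,2^{n+1})}\|_{X_i}$. Using this with $i=0$ for $t\ge2^{n+1}$ and with
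$i=1$ otherwise, we get
\begin{equation}\label{point}
g_n^*(t)\preceq\min\big((2^n/t)^a,(2^n/t)^b\big),\qquad t>0 .
\end{equation}

\smallskip
\emph{Step 2: choice of signs.} For $d\in\mathbb Z$ let
$\gamma^d_n=g_n^*(2^{n+d})$. We claim that
\begin{equation}\label{diag}
\|S^d(\xi\gamma^d)\|_{(0)}\preceq(1+|d|)^{1/\rho},\qquad
\|S^d(\eta\gamma^d)\|_{(1)}\preceq(1+|d|)^{1/\rho}.
\end{equation}
The indices $n$ with $\gamma_n^d<2^{-\lambda|d|}$ contribute $\preceq1$ to both
quasi-norms. Divide the other indices into residue classes modulo
$L=L_0(1+|d|)$, where $L_0\ge4$ is a large integer independent of $d$. By
\eqref{AR} and the Fatou property, it suffices to show that each finite subset
$J$ of one class contributes $\preceq1$. For $n\in J$ choose a set $A_n$ of
measure $2^{n+d}$ on which $|g_n|\ge\gamma_n^d$.

Consider the first inequality. Let $n\in J$, $j\ge1$, $m=n+jL$ and
$t_j=2^{n+d-j-3}$. Outside a set of measure at most $t_j$, by \eqref{mono} and
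\eqref{point},
\[
\xi_m|g_m|\le\xi_mg_m^*(t_j)\preceq\xi_n2^{-bjL}\,2^{a(jL-d+j+3)} .
\]
As $a<b$, for large $L_0$ it follows that
$\xi_m|g_m|\le2^{-j-1}2^{-\lambda|d|}\xi_n$ there. Thus
\begin{equation}\label{tail}
\sum_{m\in J,\ m>n}\xi_m|g_m|\le\tfrac12\xi_n\gamma_n^d
\end{equation}
outside a set of measure at most $2^{n+d-3}$.

Now choose the signs $\eps_n$, $n\in J$, in increasing order of $n$. Let $G$ be
the sum of the terms $\eps_m\xi_mg_m$ with $m<n$. At each point of $A_n$, at
least one of the numbers $|G\pm\xi_ng_n|$ is not less than $\xi_n\gamma_n^d$.
Take $\eps_n$ for which this happens on at least half of $A_n$. From this half
remove the exceptional set of \eqref{tail} and all $A_m$ with $m\in J$, $m<n$.
The latter have total measure at most $2^{n+d-3}$. We are left with disjoint
sets $A_n'$ such that
\[
|A_n'|\ge2^{n+d-2}\qquad\text{and}\qquad
\Big|\sum_{m\in J}\eps_m\xi_mg_m\Big|\ge\tfrac12\xi_n\gamma_n^d
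\quad\text{on }A_n'.
\]
By \eqref{unc}, $\|S^{d-2}(\xi\gamma^d\chi_J)\|_{(0)}\preceq1$. This proves the
first inequality in \eqref{diag}.

For the second one, take $m=n-jL$. Outside a set of measure at most $t_j$,
\[
\eta_m|g_m|\preceq\eta_n2^{ajL}\,2^{b(-jL-d+j+3)} .
\]
So \eqref{tail} holds with $\eta$ in place of $\xi$ and with the sum over
$m<n$. We choose the signs in decreasing order of $n$ and finish as before.

\smallskip
\emph{Step 3: summation.} By \eqref{point} and \eqref{shift},
\[
\|S^d(\eta\gamma^d)\|_{(1)}\preceq2^{-(b-a)d}\quad(d\ge0),\qquad
\|S^d(\xi\gamma^d)\|_{(0)}\preceq2^{-(b-a)|d|}\quad(d<0).
\]
Combining this with \eqref{diag}, we see that for some $\omega>0$
\begin{equation}\label{decay}
\|S^d(\xi\gamma^d)\|_{(0)}^{1-\theta}\,\|S^d(\eta\gamma^d)\|_{(1)}^{\theta}
\preceq2^{-\omega|d|},\qquad d\in\mathbb Z .
\end{equation}
Let $B_{n,d}=\{\gamma_n^{d+1}<|g_n|\le\gamma_n^d\}$, so that
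$|B_{n,d}|\le2^{n+d+1}$. By \eqref{sumg},
\[
|Tf|\le\sum_d\sum_nc_n\gamma_n^d\chi_{B_{n,d}}\le\sum_dP_d^{1-\theta}Q_d^\theta,
\]
where
\[
P_d=\Big(\sum_n(\xi_n\gamma_n^d)^{1-\theta}\chi_{B_{n,d}}\Big)^{1/(1-\theta)},
\qquad Q_d=\sup_n\eta_n\gamma_n^d\chi_{B_{n,d}} .
\]
A maximum over finitely many $n$ in the definition of $Q_d$ is a step function
on disjoint subsets of the sets $B_{n,d}$. By the Fatou property,
$\|Q_d\|_{X_1}\preceq\|S^d(\eta\gamma^d)\|_{(1)}$.

Since $\sum_{n\le0}|B_{n,d}|<\infty$, almost every point of $\bigcup_nB_{n,d}$
has a least index $n$ for which it lies in $B_{n,d}$. At such a point
\[
P_d\preceq\sup_{j\ge0}2^{bj/2}\xi_{n+j}\gamma_{n+j}^d .
\]
Hence, by \eqref{AR} and \eqref{shift},
\[
\|P_d\|_{X_0}\preceq
\Big\|\sup_{j\ge0}2^{bj/2}S^{d+1-j}(\xi\gamma^d)\Big\|_{(0)}
\preceq\|S^d(\xi\gamma^d)\|_{(0)} .
\]
Now \eqref{decay} gives
$\|P_d^{1-\theta}Q_d^\theta\|_\theta\preceq2^{-\omega|d|}$. One more use of
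\eqref{AR} yields $\|Tf\|_\theta\preceq1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{finite}]
In finite dimensions only finitely many of the sets in Lemma~\ref{split} are
nonempty. By that lemma and Lemma~\ref{signs}(b),
\[
\|U\|_{X_0}\preceq(\log n)^{1/r_0-1}\|f_0\|_{X_0},\qquad
\|V\|_{X_1}\preceq(\log n)^{1/r_1-1}\|f_1\|_{X_1}.
\]
This gives the upper bound.

For the lower bound, fix $K$ and take $\Lambda$ so large that Lemma~\ref{H}
applies with $r_0$, $r_1$ and $\theta$. On $\mathbb R^N\oplus\mathbb R^\Gamma$
put
\[
\|(x,g)\|_{X_0}=\max(\|wx\|_\infty,\|wg\|_{E_{r_0}}),\qquad
\|(x,g)\|_{X_1}=\max(\|x\|_\infty,\|g\|_{E_{r_1}}).
\]
The operator $T(x,g)=(0,Hx)$ satisfies
$\|T\|_{\mathfrak L(\overline X)}\preceq1$. For $z_i=w_i^{\theta-1}$ we have
$\|(z,0)\|_\theta\le1$. If $Hz\le g_0^{1-\theta}g_1^\theta$, then
Lemma~\ref{H}(b) gives $(wg_0)^{1-\theta}g_1^\theta\ge1/2$ on all of $\Gamma$.
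Evaluating at the triple given by Lemma~\ref{triple} for $wg_0$ and $g_1$, we
get
\[
\|T(z,0)\|_\theta\ge\tfrac12K^{1/r-1}.
\]
The dimension is at most $N^3\le27\cdot64^K$. Since $c_n$ is nondecreasing and
$c_n\ge1$, the lower bound follows.
\end{proof}

\section{Some applications}\label{App}

\subsection{Convexifications.}

For $1<p<\infty$, the $p$-convexification $X^{(p)}=\{f:|f|^p\in X\}$ coincides
with $X^{1/p}(L^\infty)^{1-1/p}$. Theorem~\ref{criterion} with $Y=l^\infty$
gives a quasi-Banach sequence lattice $X$ with the Fatou property such that
\[
X^{(p)}\notin Int(X,l^\infty)\quad\text{for all }1<p<\infty .
\]
In contrast, $\beta(L^\infty)=0$. So, by Theorem~\ref{ri}(a),
$X^{(p)}\in Int(X,L^\infty)$ for every r.i.\ quasi-Banach space $X$ on
$(0,\infty)$ with the Fatou property and $\alpha(X)>0$. This includes the
spaces of Theorem~\ref{ri}(b), which by \cite[Corollary~5.1]{RT} do not have
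the $K_{\infty,1}$ property.

\subsection{Weighted $L^p$-spaces and weak $L^p$-spaces.}

The space $L^p(w)$ is $p$-concave for $0<p<\infty$. Hence, by
Theorem~\ref{concave},
\[
X^{1-\theta}L^p(w)^\theta\in Int(X,L^p(w))
\]
for every weight $w$ and every quasi-Banach function lattice $X$. For
$1<p<\infty$, Theorem~\ref{ri}(b) shows that $L^p$ cannot be replaced here by
$L^{p,\infty}$. Reflexivity is no substitute for concavity either, since
Theorem~\ref{criterion} applies to $Y=(\sum_n\oplus\,l^\infty_n)_{l^2}$.

\subsection{Calder\'on's formula.}

Several versions of the complex method are in use for quasi-Banach couples.
Under convexity assumptions, the results of \cite{KM,Yuan,EK} identify the
resulting spaces with $X_\theta$ or $X_\theta^0$. Theorem~\ref{criterion} shows
that no other choice of method can remove these assumptions altogether. Indeed,
there is no interpolation functor $F$ such that, for some $0<\theta<1$,
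\[
X_\theta^0\subset F(X_0,X_1)\subset X_\theta^c
\]
for all couples of quasi-Banach sequence lattices.

\begin{thebibliography}{99}

\bibitem{BL} J. Bergh and J. L\"ofstr\"om, \emph{Interpolation Spaces. An
Introduction}, Springer, Berlin, 1976.

\bibitem{Cal} A. P. Calder\'on, \emph{Intermediate spaces and interpolation,
the complex method}, Studia Math. \textbf{24} (1964), 113--190.

\bibitem{EK} M. Egert and B. W. Kosmala, \emph{A note on complex interpolation
of quasi-Banach function spaces}, arXiv:2412.12769.

\bibitem{GP} J. Gustavsson and J. Peetre, \emph{Interpolation of Orlicz
spaces}, Studia Math. \textbf{60} (1977), 33--59.

\bibitem{Kal} N. J. Kalton, \emph{Convexity conditions for non-locally convex
lattices}, Glasgow Math. J. \textbf{25} (1984), 141--152.

\bibitem{KM} N. Kalton and M. Mitrea, \emph{Stability results on interpolation
scales of quasi-Banach spaces and applications}, Trans. Amer. Math. Soc.
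\textbf{350} (1998), 3903--3922.

\bibitem{LT} J. Lindenstrauss and L. Tzafriri, \emph{Classical Banach Spaces
II. Function Spaces}, Springer, Berlin, 1979.

\bibitem{Loz} G. Ya. Lozanovskii, \emph{A remark on an interpolational theorem
of Calder\'on}, Funct. Anal. Appl. \textbf{6} (1972), 333--334.

\bibitem{Nil} P. Nilsson, \emph{Interpolation of Banach lattices}, Studia Math.
\textbf{82} (1985), 135--154.

\bibitem{Ov76} V. I. Ovchinnikov, \emph{Interpolation theorems resulting from
an inequality of Grothendieck}, Funct. Anal. Appl. \textbf{10} (1976),
287--294.

\bibitem{Ov82} V. I. Ovchinnikov, \emph{Interpolation in quasi-Banach Orlicz
spaces}, Funct. Anal. Appl. \textbf{16} (1982), 223--224.

\bibitem{RT} Y. Raynaud and P. Tradacete, \emph{Calder\'on-Lozanovskii
interpolation on quasi-Banach lattices}, Banach J. Math. Anal. \textbf{12}
(2018), 294--313; arXiv:1611.09079.

\bibitem{Yuan} W. Yuan, \emph{A note on complex interpolation and Calder\'on
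product of quasi-Banach spaces}, arXiv:1405.5735.

\end{thebibliography}

\end{document}
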